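\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\HD}{\mathrm{HD}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{A Near-Optimal $(p,d+1)$-Theorem for Hyperplane Transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p\geq q\geq d+1$. A family of convex sets in $\R^d$ has the {\it $(p,q)$-property with respect to hyperplanes} if any $p$ of its members include $q$ that meet a common hyperplane. Alon and Kalai proved in 1995 that a bounded number $C_d(p,q)$ of hyperplanes then suffices to cross all the members. For $q=d+1$, the standard form of their argument gives a bound of about $p^{d^2}$.

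We prove that $C_d(p,d+1)=O(p^d\log^{d+1}p)$. By a recent construction of Keller, this is tight up to a polylogarithmic factor, so the growth exponent of $C_d(p,d+1)$ is exactly $d$ in every dimension. The proof avoids weak $\epsilon$-nets. We also show that for $d\geq 3$, weak $\epsilon$-nets of hyperplanes can require $\Omega(\epsilon^{-3/2})$ elements, so no general bound on such nets could have given the result.
\end{abstract}

\section{Introduction}

A hyperplane {\it crosses} a set $K\subseteq\R^d$ if the two have a common point. A collection $Q$ of hyperplanes is a {\it transversal} to a family $\F$ if each member of $\F$ is crossed by some element of $Q$. Throughout the paper, families are finite, their members are non-empty and may repeat, and implicit constants depend only on the dimension $d\geq 2$.

Helly's theorem guarantees a point common to a family of convex sets as soon as every $d+1$ of them have one. The corresponding statement for a common hyperplane fails already in the plane. What survives is a weaker conclusion: if small subfamilies can often be crossed by one hyperplane, then the whole family has a transversal of bounded size. In this paper we determine that size, up to a polylogarithmic factor, under the weakest hypothesis of this kind.

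\head{The $(p,q)$-theorems.} The hypothesis goes back to Hadwiger and Debrunner \cite{HD57}.

\head{Definition.} A family of at least $p$ sets has the {\it $(p,q)$-property with respect to points} (resp., {\it hyperplanes}) if every $p$ of its members include $q$ that contain a common point (resp., are crossed by a common hyperplane).

\begin{theorem}[Alon and Kleitman \cite{AK92}]\label{Thm:AlonKleitman}
Let $p\geq q\geq d+1$. There is a least integer $\HD_d(p,q)$ such that this many points suffice to pierce any family of convex sets in $\R^d$ that has the $(p,q)$-property with respect to points.
\end{theorem}

\begin{theorem}[Alon and Kalai \cite{AK95}]\label{Thm:AlonKalai}
Let $p\geq q\geq d+1$. There is a least integer $C_d(p,q)$ such that this many hyperplanes suffice to cross any family of convex sets in $\R^d$ that has the $(p,q)$-property with respect to hyperplanes.
\end{theorem}

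Both statements fail for $q\leq d$, and in both the case $q=d+1$ implies all the others.

\head{The quantitative problem.} Alon and Kleitman asked for the order of magnitude of their constants; see also \cite[Problem 2.12]{BK22}. We study this question for the constants of Alon and Kalai.

The classical proofs of both theorems have two stages. The first finds a probability distribution on points, or on hyperplanes, that hits every member of the family with probability at least $\epsilon=\epsilon(p,q,d)$. The second replaces the distribution by a {\it weak $\epsilon$-net}: a small set of points, or of hyperplanes, that hits every convex set which the distribution hits with probability at least $\epsilon$.

For points and $q=d+1$, the first stage gives $\epsilon$ of order $p^{-d}$ \cite{KST18}, and Rubin's nets \cite{Rubin22,Rubin26} then yield a bound of roughly $p^{d(d-1/2)}$. For hyperplanes, a weak net of size $O(\epsilon^{-d})$ is obtained by extending the facets of an $(\epsilon/2)$-cutting \cite{CF90}. With $\epsilon$ of order $p^{-d}$ this gives $O(p^{d^2})$. We know of no earlier bound on $C_d(p,d+1)$ whose exponent is linear in $d$.

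In the other direction, Keller \cite{Keller26} recently used random slabs to show that
\[
\HD_d(p,q)\geq p^{\frac{q-1}{q-d}-o(1)}.
\]
Slabs are dual to vertical segments, so her construction gives the same lower bound for $C_d(p,q)$. She asked whether her bound for points is tight. She also noted that a positive answer for $d\geq3$ would probably need a different proof of the $(p,q)$-theorem, because weak nets of points can have polynomially superlinear size \cite{BBZ26}.

\head{Our results.} Our main result settles the hyperplane version of this question for $q=d+1$, in all dimensions.

\begin{theorem}\label{Thm:Main}
Let $p\geq d+1$. Every family of convex sets in $\R^d$ that has the $(p,d+1)$-property with respect to hyperplanes admits a transversal by $O(p^d\log^{d+1}p)$ hyperplanes. Consequently, as $p\to\infty$,
\[
\frac{p^d}{\log^{O(1)}p}\;\leq\; C_d(p,d+1)\;\leq\; O\!\left(p^d\log^{d+1}p\right).
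\]
\end{theorem}

The upper bound is new. The lower bound is Keller's, read in the dual space.

\head{Proxies of bounded complexity.} Our starting point is an idea of Portal and Rubin \cite{PR26}, who proved $(p,q)$-theorems for flats that split finite point sets. The flats that split a given set form a region of unbounded complexity. Using an $\epsilon$-approximation, they replace this region by a semi-algebraic proxy of bounded complexity, to which the theory of VC-dimension applies. The price is a small loss in the quality of the splitting.

We cannot afford such a loss, since a hyperplane that nearly crosses a convex set may miss it. We therefore approximate a {\it distribution over the family}, rather than its individual members. One-dimensional $\epsilon$-approximations (that is, quantiles) yield an arrangement of $p^{O(1)}$ hyperplanes, whose cells serve as proxies for the sets. We then find $O(p^d\log^dp)$ hyperplanes, and a union $U$ of cells carrying half of the distribution, such that {\it every} member that meets $U$ is crossed. Since $U$ has polynomial complexity, the ordinary $\epsilon$-net theorem, with constant $\epsilon$, shows that $O(\log p)$ such rounds account for the entire family.

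\head{A lower bound for weak nets of hyperplanes.} Our second result shows that the rounding stage of the classical proof loses a polynomial factor in the worst case.

\begin{theorem}\label{Thm:Lower}
For every $d\geq3$ and $n\geq1$ there exist a family $\F$ of convex polytopes in $\R^d$, and a multiset of at most $2n^3$ hyperplanes, with the following properties. Each member of $\F$ is crossed by at least $n/2$ of these hyperplanes, yet every transversal to $\F$ has at least $n^3/(d+3)$ hyperplanes.

In particular, weak $\epsilon$-nets of hyperplanes can require $\Omega(\epsilon^{-3/2})$ elements, and $C_d(p,q)=\Omega((p/q)^{3/2})$ for all $p\geq q\geq d+1$.
\end{theorem}

Thus for hyperplanes in dimension $d\geq3$, the exponent $\frac{q-1}{q-d}$ is correct when $q=d+1$, and is too small when $q>3d-2$.

\head{Related work.} Small planar cases have been studied in detail. Eckhoff \cite{Eck93} showed that $C_2(3,3)\leq4$, and McGinnis and Zerbib \cite{MZ21} improved this to the optimal value $3$. For flats of dimension $1\leq k\leq d-2$ and general convex sets there is no $(p,q)$-theorem \cite{AKMM02}. Positive results are known for sets of bounded description complexity \cite{Mat04} and, with the optimal $q$, for balls \cite{JP23}.

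Several ingredients of our proofs have familiar sources. The grid in Section \ref{Sec:Main} is organized like a range tree \cite{Ben80}, and a related recursion on the coordinates appears in the weak nets of Chazelle et al.\ \cite{CEGGSW95}. Lemma \ref{Lemma:Shield} is akin to the same-type lemma of B\'ar\'any and Valtr \cite{BV98}, with the extra requirement that the hyperplanes confining a point be determined by the {\it other} points. Following a minimax argument by sampling in a dual range space is a device used by Moran and Yehudayoff \cite{MY16} for sample compression. Theorem \ref{Thm:Lower} builds on a dual form of the quadratic lift that Bhore, Browne and Zheng \cite{BBZ26} apply to Elekes' grid \cite{Ele02}. Our additional step is to place the sets at widely separated scales.

\head{Paper organization.} Section \ref{Sec:Prelim} fixes the duality and lists the known results that we use. Theorem \ref{Thm:Main} is proved in Section \ref{Sec:Main}, and Theorem \ref{Thm:Lower} in Section \ref{Sec:Lower}. Section \ref{Sec:Conclude} gives two consequences and the questions that our method leaves open.

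\section{Preliminaries}\label{Sec:Prelim}

\noindent{\bf Duality.} For $z,x\in\R^d$ put
\[
L(z,x)=z_1x_1+\dots+z_{d-1}x_{d-1}+z_d-x_d,\qquad H_z=\{x\in\R^d\mid L(z,x)=0\}.
\]
The function $L$ is affine in each argument, and $z\mapsto H_z$ parametrizes the non-vertical hyperplanes. We write $\pi_j$ for the projection to the first $j$ coordinates; $\R^0$ is a single point.

For a finite set $I\subset\R^d$, let
\[
\Lambda(I)=\{z\in\R^d\mid L(z,x)=0\text{ for all }x\in I\}.
\]
We call a set $I$ of $d-j$ points, where $0\leq j\leq d$, {\it regular} if $\pi_j$ maps the flat $\Lambda(I)$ bijectively onto $\R^j$. The empty set is regular. For $j<d$, regularity means that the square matrix with rows $(x_{j+1},\dots,x_{d-1},1)$, $x\in I$, is invertible. In that case, for $w\in\R^j$, we let $\varphi_I(w)$ be the $(j+1)$-th coordinate of the point of $\Lambda(I)$ that projects to $w$. Thus $\varphi_I:\R^j\to\R$ is an affine function whose graph is $\pi_{j+1}(\Lambda(I))$.

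\begin{lemma}\label{Lemma:Generic}
Let $0\leq j<d$, and let $I$ consist of $d-j$ independent points drawn from an absolutely continuous distribution on $\R^d$. Then $I$ is almost surely regular, and $\Pr[\varphi_I(w)=t]=0$ for any fixed $w\in\R^j$ and $t\in\R$.
\end{lemma}

\begin{proof}
The determinant of the above matrix is a non-zero polynomial in the coordinates of the points, which gives the first claim. For the second, the first $d-j-1$ points almost surely form a regular set. Hence they lie on exactly one hyperplane $H_z$ with $\pi_{j+1}(z)=(w,t)$. If $\varphi_I(w)=t$ then the last point lies on that hyperplane too, which has probability $0$.
\end{proof}

\noindent{\bf Range spaces and $\epsilon$-nets.} A {\it range space} is a set $V$ together with a collection of its subsets, called {\it ranges}. Its {\it VC-dimension} is the largest size of a set $A\subseteq V$ such that every subset of $A$ is the intersection of $A$ with a range. We need the $\epsilon$-net theorem only for $\epsilon=1/3$.

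\begin{theorem}[$\epsilon$-net Theorem \cite{HW87,KPW92}]\label{Thm:Net}
Let $\mu$ be a probability measure on a finite range space of VC-dimension at most $D\geq1$. Then some $O(D)$ elements hit every range of measure at least $1/3$.
\end{theorem}

A {\it cell} of an arrangement of hyperplanes is a component of the complement of their union. We use the standard fact that $N$ hyperplanes divide $\R^d$ into $O(N^d)$ faces of all dimensions.

\head{Random tuples.} The next statement is a special case of the Loomis--Whitney inequality for product measures.

\begin{theorem}[\cite{LW49,Fin92}]\label{Thm:LW}
Let $r\geq1$, and suppose that $r$ independent samples from a distribution have a given symmetric measurable property with probability $a$. Then among $r+1$ independent samples, all the $r$-element subsets have the property with probability at most $a^{(r+1)/r}$.
\end{theorem}

\noindent{\bf Random slabs.} The following is the construction behind \cite[Theorem 1.1]{Keller26}. It is used only for the lower bound in Theorem \ref{Thm:Main}.

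\begin{theorem}[Keller \cite{Keller26}]\label{Thm:Keller}
Choose $n$ points $(a_i,b_i)\in[0,1]^{d-1}\times[0,1]$ independently and uniformly, and let $S_i=\{(u,y)\in\R^{d-1}\times\R : |y-a_i\cdot u-b_i|\leq1/n\}$. If $n$ is large, then with positive probability no point lies in more than $\log^{O(1)}n$ of the slabs $S_i$, and any $n^{1/d}\log^{O(1)}n$ of them include $d+1$ with a common point.
\end{theorem}

\noindent{\bf Normalized families.} We call a family of convex sets {\it normalized} if its members are bounded and open, and there is $R>0$ such that every subfamily which is crossed by a single hyperplane is crossed by some $H_z$ with $z\in[-R,R]^d$.

It suffices to prove Theorem \ref{Thm:Main} for such families. Indeed, the hypothesis and the conclusion depend only on which subfamilies are crossed by a single hyperplane. For each such subfamily, fix a crossing hyperplane and a point of each member on it. Replace every set by the convex hull of its chosen points, and then by the open $\delta$-neighborhood of this polytope. By compactness, no new subfamily acquires a common hyperplane if $\delta$ is small enough. The sets are now open, so each of the finitely many fixed hyperplanes can be perturbed into a non-vertical one, and we choose $R$ accordingly.

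\section{Proof of Theorem \ref{Thm:Main}}\label{Sec:Main}

\noindent{\bf Definition.} Let $x,z\in\R^d$. A finite set $W\subset\R^d$ {\it shields $x$ from $z$} if $z\in\conv(W)$, and the numbers $L(w,x)$, for $w\in W$, are all positive or all negative.

\medskip
If $W$ shields $x$ from $z$, then a convex set that contains $x$ and misses the hyperplanes $H_w$, $w\in W$, must also miss $H_z$. The next lemma says that among $d+1$ random points, one is shielded from any given $z$ by a subset of a short list, and that this list depends only on the other $d$ points.

\begin{lemma}\label{Lemma:Shield}
Let $\nu$ be an absolutely continuous probability measure on $\R^d$, let $0<\eta\leq1/2$, and let $R>0$. There exist a set $G\subset\R^d$ of size $\eta^{-O(1)}$, and a measurable rule that assigns to each $d$-point set $Y\subset\R^d$ a list $\Phi(Y)\subseteq G$ of size $O(\log^d(1/\eta))$, with the following property.

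Let $X$ consist of $d+1$ independent points drawn from $\nu$. With probability at least $1-\eta$, for every $z\in[-R,R]^d$ there is a point $x\in X$ that is shielded from $z$ by a subset of $\Phi(X\setminus\{x\})$.
\end{lemma}

We prove this lemma first. We then use it to deal with half of the family, and deduce the theorem at the end of the section.

\begin{proof}[Proof of Lemma \ref{Lemma:Shield}]
{\bf The grid.} We construct finite sets $G_j\subset\R^j$ for $j=0,\dots,d$, starting from $G_0=\R^0$. Given $G_j$ with $j<d$, let $h_j$ be the least positive integer with
\begin{equation}\label{Eq:h}
2^{d+1}\,|G_j|\,2^{-h_j/d}\leq\eta/d.
\end{equation}
For $w\in G_j$, consider the random variable $\varphi_I(w)$, where $I$ consists of $d-j$ independent points drawn from $\nu$. By Lemma \ref{Lemma:Generic} it has no atoms. So we can choose $2^{h_j}-1$ reals, the {\it marks over $w$}, that divide the line into $2^{h_j}$ open intervals of probability $2^{-h_j}$ each. We call these intervals the {\it gaps over $w$}. Fix $R_j\geq R$ larger than the absolute values of all the marks over points of $G_j$, and set
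\[
G_{j+1}=\{(w,t)\mid w\in G_j,\text{ and $t$ is a mark over $w$ or $t=\pm R_j$}\}.
\]
Then $|G_{j+1}|=(2^{h_j}+1)|G_j|$. By induction, $|G_j|=\eta^{-O(1)}$ and $h_j=O(\log(1/\eta))$. We put $G=G_d$.

\head{The lists.} Store the marks over $w\in G_j$ in a complete binary search tree. For $t\in\R$, let $A_w(t)$ consist of $\pm R_j$ and of the at most $h_j$ marks visited by the search for $t$. We use one property of these sets.
\begin{itemize}
\item[$(*)$] Suppose that none of $t_1,\dots,t_s$ is a mark over $w$, and that they do not all lie in one gap over $w$. Then some mark in $A_w(t_1)\cap\dots\cap A_w(t_s)$ lies strictly between $\min_it_i$ and $\max_it_i$.
\end{itemize}
Indeed, take the first node at which the $s$ searches do not all turn the same way.

Let $Y$ be a set of $d$ points. If some subset of $Y$ is not regular, put $\Phi(Y)=\emptyset$. Otherwise, let $\Phi(Y)$ consist of all $w\in G$ for which there is a chain $Y=I_0\supset I_1\supset\dots\supset I_{d-1}$, with $|I_l|=d-l$, such that
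\begin{equation}\label{Eq:List}
w_{l+1}\in A_{\pi_l(w)}\bigl(\varphi_{I_l}(\pi_l(w))\bigr)
\end{equation}
holds for all $0\leq l<d$. There are $d!$ chains. Once the chain and $\pi_l(w)$ are fixed, there are at most $h_l+2$ choices for $w_{l+1}$. Hence $|\Phi(Y)|\leq d!\prod_l(h_l+2)=O(\log^d(1/\eta))$.

\head{Good sets.} Call a set $X$ of $d+1$ points {\it good} if it meets the following conditions.
\begin{enumerate}[(a)]
\item $\Lambda(X)=\emptyset$, and every proper subset of $X$ is regular.
\item For all $0\leq j<d$, $w\in G_j$, and $J\subseteq X$ with $|J|=d-j+1$, none of the values $\varphi_{J\setminus\{x\}}(w)$, $x\in J$, is a mark over $w$.
\item For the same $j$, $w$ and $J$, these values do not all lie in one gap over $w$.
\end{enumerate}
A random $X$ is almost surely affinely independent, so Lemma \ref{Lemma:Generic} shows that (a) and (b) hold almost surely. For (c), fix $j$, $w$, and the positions of $J$ in the sample, and put $r=d-j$. By Theorem \ref{Thm:LW}, all $r+1$ values fall in a given gap with probability at most $2^{-h_j(r+1)/r}$. Summing over the gaps gives $2^{-h_j/r}\leq2^{-h_j/d}$. By (\ref{Eq:h}) and the union bound, $X$ is good with probability at least $1-\eta$.

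\head{Finding the shield.} Fix a good set $X$ and a point $z\in[-R,R]^d$. We construct sets $X=J_0\supset J_1\supset\dots\supset J_d$ with $|J_j|=d-j+1$, and sets $W_j\subseteq G_j$, such that:
\begin{enumerate}[(i)]
\item $\pi_j(z)\in\conv(W_j)$;
\item $\conv(W_j)$ is disjoint from $\pi_j(\Lambda(J_j))$;
\item for every $x\in J_j$, $w\in W_j$ and $l<j$, condition (\ref{Eq:List}) holds with $I_l=J_l\setminus\{x\}$.
\end{enumerate}
For $j=0$ take $W_0=G_0$. Here (ii) holds because $\Lambda(X)=\emptyset$.

Suppose that $J=J_j$ and $W_j$ have been constructed for some $j<d$. For $x\in J$, write $f_x=\varphi_{J\setminus\{x\}}$. We claim that no two of these affine functions agree at a point of $\conv(W_j)$. Suppose that $f_x(v)=f_{x'}(v)$ with $x\neq x'$. Then a point of $\Lambda(J\setminus\{x\})$ and a point of $\Lambda(J\setminus\{x'\})$ have the same image $(v,f_x(v))$ under $\pi_{j+1}$. Both points lie in $\Lambda(J\setminus\{x,x'\})$, on which $\pi_{j+1}$ is injective by (a). So they coincide, and they lie in $\Lambda(J)$. Thus $v\in\pi_j(\Lambda(J))$, and (ii) shows that $v\notin\conv(W_j)$.

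Since $\conv(W_j)$ is connected, the functions $f_x$ keep the same strict order throughout it. Let $f_{x^-}$ be the lowest and $f_{x^+}$ the highest. By (b), (c) and $(*)$, over each $w\in W_j$ there is a mark $m(w)$ with
\begin{equation}\label{Eq:Mark}
f_{x^-}(w)<m(w)<f_{x^+}(w)\qquad\text{and}\qquad m(w)\in\bigcap_{x\in J}A_w(f_x(w)).
\end{equation}
By (i), we can write $\pi_j(z)=\sum_{w\in W_j}\lambda_ww$ as a convex combination. If $z_{j+1}\leq\sum_w\lambda_wm(w)$, we put
\[
J_{j+1}=J\setminus\{x^+\},\qquad W_{j+1}=\{(w,m(w)),\,(w,-R_j)\mid w\in W_j\}.
\]
Otherwise, we put
\[
J_{j+1}=J\setminus\{x^-\},\qquad W_{j+1}=\{(w,m(w)),\,(w,R_j)\mid w\in W_j\}.
\]
The two cases are symmetric, so we check the first. Since $z_{j+1}\geq-R_j$, the point $\pi_{j+1}(z)$ lies on the segment between $\sum_w\lambda_w(w,-R_j)$ and $\sum_w\lambda_w(w,m(w))$. This gives (i). By (\ref{Eq:Mark}), all of $W_{j+1}$ lies strictly below the graph of $f_{x^+}$, and this graph is $\pi_{j+1}(\Lambda(J_{j+1}))$. This gives (ii). Condition (iii) is inherited for $l<j$. It holds for $l=j$ because $m(w)$ and $-R_j$ belong to $A_w(f_x(w))$ for {\it every} $x\in J$.

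At the end we have $J_d=\{x\}$ for some $x\in X$. By (iii), $W_d\subseteq\Phi(X\setminus\{x\})$. By (i), $z\in\conv(W_d)$. By (ii), the function $L(\cdot,x)$ has no zero on $\conv(W_d)$, so its sign there is constant. Hence $W_d$ shields $x$ from $z$.
\end{proof}

\noindent{\bf Crossing half of the family.} From now on, $\F$ is a normalized family that has the $(p,d+1)$-property with respect to hyperplanes.

\begin{lemma}\label{Lemma:Half}
There are numbers $M=O(p^d\log^dp)$ and $N=p^{O(1)}$, depending only on $p$ and $d$, with the following property. For every absolutely continuous probability measure $\nu$ on $\R^d$ there exist a set $Q$ of hyperplanes, and a set $U\subseteq\R^d$ with $\nu(U)\geq1/2$, such that:
\begin{enumerate}
\item $|Q|\leq M$, and $U$ is a union of cells of an arrangement of at most $N$ hyperplanes;
\item every member of $\F$ that meets $U$ is crossed by a hyperplane of $Q$.
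\end{enumerate}
\end{lemma}

\begin{proof}
Put $n=4dp$. Apply Lemma \ref{Lemma:Shield} to $\nu$, with $\eta=1/(4n^{d+1})$ and with the value of $R$ given by the normalization of $\F$. Let $\mathcal A$ be the arrangement of the $p^{O(1)}$ hyperplanes $H_w$, $w\in G$.

Draw independent points $x^1,\dots,x^n$ from $\nu$. Almost surely they are distinct, and each lies in a cell of $\mathcal A$. For each index $i$ put
\[
Q_i=\bigl\{H_w\;\big|\;w\in\Phi(Y)\text{ for some $d$-element set }Y\subseteq\{x^k\mid k\neq i\}\bigr\}.
\]
Then $|Q_i|=O(p^d\log^dp)$. Let $U_i$ be the union of those cells $\Delta$ of $\mathcal A$ for which every member of $\F$ that meets $\Delta$ is crossed by a hyperplane of $Q_i$. The pair $(Q_i,U_i)$ satisfies conditions 1 and 2, and {\it it does not depend on $x^i$}.

Call $i$ {\it free} if $x^i\notin U_i$. For each free $i$, choose a set $K_i\in\F$ that meets the cell of $x^i$ and misses all the hyperplanes of $Q_i$. Each $H_w\in Q_i$ misses both $K_i$ and that cell, and these two convex sets intersect. Therefore
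\begin{equation}\label{Eq:Sign}
\operatorname{sign}L(w,y)=\operatorname{sign}L(w,x^i)\qquad\text{for all }y\in K_i\text{ and }H_w\in Q_i.
\end{equation}

With probability at least $3/4$, the conclusion of Lemma \ref{Lemma:Shield} holds for all the $(d+1)$-element subsets of the sample. We claim that in this event fewer than $dp$ indices are free. Otherwise, among the sets $K_i$, either one member of $\F$ is chosen $d+1$ times or at least $p$ different members are chosen. In both cases there is a set $T$ of $d+1$ free indices such that a single hyperplane crosses all $K_i$, $i\in T$. We may take it to be $H_z$ with $z\in[-R,R]^d$.

By Lemma \ref{Lemma:Shield}, for some $i\in T$ the point $x^i$ is shielded from $z$ by a set
\[
W\subseteq\Phi(\{x^k\mid k\in T\setminus\{i\}\}).
\]
All the hyperplanes $H_w$, $w\in W$, belong to $Q_i$. By (\ref{Eq:Sign}), the numbers $L(w,y)$ have the same non-zero sign for all $w\in W$ and $y\in K_i$. Since $z\in\conv(W)$, it follows that $L(z,y)\neq0$ for all $y\in K_i$. So $H_z$ misses $K_i$, a contradiction which proves the claim.

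The expected number of free indices is thus at most $dp+n/4=n/2$. Hence $\Pr[x^i\in U_i]\geq1/2$ for some $i$. As $U_i$ is independent of $x^i$, this probability is the expectation of $\nu(U_i)$. So $\nu(U_i)\geq1/2$ for some outcome of the sample.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Call $(Q,U)$ a {\it valid pair} if it satisfies conditions 1 and 2 of Lemma \ref{Lemma:Half}. Assign to it the vector $v(U)\in\R^{\F}$ with coordinates
\[
v_K(U)=\frac{\vol(K\cap U)}{\vol(K)},\qquad K\in\F.
\]
Given a probability vector $\lambda\in\R^{\F}$, let $\nu$ be the mixture, with weights $\lambda_K$, of the uniform measures on the sets $K$. Lemma \ref{Lemma:Half} gives a valid pair with $\lambda\cdot v(U)=\nu(U)\geq1/2$.

It follows that the convex hull of the vectors $v(U)$ meets the open orthant $(1/3,\infty)^{\F}$. Indeed, a hyperplane separating the two would give a probability vector $\lambda$ with $\lambda\cdot v(U)\leq1/3$ for all valid pairs. So there is a probability measure $\mu$ on a finite set $V$ of valid pairs, under which the mean of $v_K(U)$ exceeds $1/3$ for every $K\in\F$.

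For $x\in\R^d$, define the range $V_x=\{(Q,U)\in V\mid x\in U\}$. The average of $\mu(V_x)$ over $x\in K$ equals the mean of $v_K(U)$. Hence each $K\in\F$ contains a point $x(K)$ with $\mu(V_{x(K)})>1/3$.

The ranges $V_x$ have VC-dimension $O(\log p)$. To see this, take $s$ elements of $V$, and overlay the arrangements that define their sets $U$. Whether $x$ belongs to each of these sets depends only on the face of $x$ in the overlay, which has $O((sN)^d)$ faces. If all $2^s$ subsets of the $s$ elements occur, then $2^s=O((sN)^d)$, and so $s=O(\log p)$.

By Theorem \ref{Thm:Net}, some $O(\log p)$ valid pairs hit all the ranges $V_{x(K)}$. Each $K\in\F$ meets the set $U$ of one of these pairs, and is therefore crossed by a hyperplane of the corresponding set $Q$. The union of these sets $Q$ is a transversal of size $O(M\log p)=O(p^d\log^{d+1}p)$.

For the lower bound, take the points $(a_i,b_i)$ of Theorem \ref{Thm:Keller}, and consider the vertical segments $\sigma_i=\{a_i\}\times[b_i-1/n,b_i+1/n]$. The hyperplane $H_z$ crosses $\sigma_i$ if and only if $(-z_1,\dots,-z_{d-1},z_d)\in S_i$. Almost surely, no vertical hyperplane crosses more than $d-1$ of the segments. So the segments have the $(p,d+1)$-property once $p\geq n^{1/d}\log^{O(1)}n$, while every transversal has at least $n/\log^{O(1)}n$ elements. For a given large $p$, take $n=\lfloor p^d/\log^cp\rfloor$ with $c=c(d)$ large enough.
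\end{proof}

\section{Proof of Theorem \ref{Thm:Lower}}\label{Sec:Lower}

We will attach tiny polytopes to the points of a configuration with many point--hyperplane incidences. The following lemma shows that, if their sizes differ widely enough, only the hyperplanes spanned by the configuration need to be considered.

\begin{lemma}\label{Lemma:Scales}
Let $Z\subset\R^d$ be a finite set in which any $d$ points are affinely independent, and for each $z\in Z$ let $\K_z$ be a finite family of compact sets. There are numbers $\rho_z>0$, $z\in Z$, with the following property.

For every hyperplane $g$ there exist a set $E(g)\subseteq Z$ of at most $d+1$ points and a hyperplane $\hat g$ such that, whenever $g$ crosses $z+\rho_zK$ with $z\in Z\setminus E(g)$ and $K\in\K_z$, the hyperplane $\hat g$ crosses $z+K$ and contains $z$ and at least $d+1$ other points of $Z$.
\end{lemma}

\begin{proof}
Let $r>0$ bound the norms of the vectors in all the given compact sets, and let $B$ be a ball that contains the $r$-neighborhood of $Z$. Assign to the points of $Z$ the scales $\delta,\delta^2,\dots,\delta^{|Z|}$, for a small $\delta\in(0,1)$. In this proof, implicit constants and the required smallness of $\delta$ may depend on $Z$ and on the families $\K_z$, but not on $g$.

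Call $z\in Z$ {\it close} if its distance from $g$ is at most $r\rho_z$. If $g$ crosses $z+\rho_zK$ then $z$ is close. So if at most $d+1$ points are close, we let $E(g)$ consist of them, and there is nothing to prove.

Otherwise, let $E(g)$ consist of the $d+1$ close points with the smallest scales, and let $\rho$ be the largest of these scales. Choose $d$ points of $E(g)$, and let $\hat g$ be the hyperplane that they span. Their orthogonal projections on $g$ are within distance $r\rho$ of them. For small $\delta$ these projections are affinely independent, and the points of $g\cap B$ have bounded barycentric coordinates with respect to them. Hence every point of $g\cap B$ is within distance $O(\rho)$ of $\hat g$. In particular, every close point is within distance $O(\delta)$ of $\hat g$. Since $Z$ spans only finitely many hyperplanes, for small $\delta$ all the close points lie on $\hat g$.

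Now suppose that $g$ crosses $z+\rho_zK$ and $z\notin E(g)$. Then $z$ is close, so $\hat g\supseteq E(g)\cup\{z\}$ and $\rho\leq\delta\rho_z$. Therefore $\hat g$ passes within distance $O(\delta\rho_z)$ of $z+\rho_zK$. The dilation with center $z$ and ratio $1/\rho_z$ preserves $\hat g$, so $\hat g$ passes within distance $O(\delta)$ of $z+K$. There are finitely many triples $(z,K,\hat g)$, and $K$ is compact. Hence for small $\delta$ the hyperplane $\hat g$ crosses $z+K$.
\end{proof}

\noindent{\bf The planar configuration.} Start from the grid $\{1,\dots,n\}\times\{1,\dots,n^2\}$, and from the lines with slopes $1,\dots,n$ through its points. These lines have integer intercepts in $(-n^2,n^2)$, so there are at most $2n^3$ of them. Apply the shear $(i,j)\mapsto(i+j/(2n^2),\,j)$. We obtain a set $Z_0$ of $n^3$ rational points with distinct first coordinates, and a set $\LL$ of at most $2n^3$ non-vertical lines. Every point of $Z_0$ lies on exactly $n$ lines of $\LL$, and every line of $\LL$ contains at most $n$ points of $Z_0$.

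\head{The lift.} Put $\theta=\sqrt2$ and $\psi(a,b)=(a,\,a^2,\,b+\theta b^2)$. The first two coordinates show that no three points of $\psi(Z_0)$ are collinear. Identify a non-vertical line $\ell$ with the affine function whose graph it is, and write $\ell(t)+\theta\ell(t)^2=c_0+c_1t+c_2t^2$. Then $\psi$ maps $\ell$ into the plane
\[
\Pi_\ell=\{y\in\R^3\mid y_3=c_0+c_1y_1+c_2y_2\}.
\]
The following five-point argument is adapted from \cite{BBZ26}.

\begin{lemma}\label{Lemma:Five}
Let $X\subseteq Z_0$ with $|X|\geq5$, and suppose that $\psi(X)$ lies in a plane $\Pi$. Then $X$ lies on a non-vertical line $\ell$, and $\Pi=\Pi_\ell$.
\end{lemma}

\begin{proof}
A plane parallel to the third axis contains at most two points of $\psi(Z_0)$. So there is a real polynomial $f$ of degree at most $2$ with $b+\theta b^2=f(a)$ for all $(a,b)\in X$. Let $f_1$ and $f_2$ be the polynomials of degree at most $2$ that interpolate $b$ and $b^2$, respectively, at three points of $X$. They have rational coefficients, and $f=f_1+\theta f_2$. Since $\theta$ is irrational, $b=f_1(a)$ and $b^2=f_2(a)$ hold on all of $X$. Thus $f_1^2-f_2$ has five roots, so it vanishes identically. It follows that $f_1$ has degree at most $1$, and we take $\ell=f_1$.
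\end{proof}

\noindent{\bf The polytopes.} Fix $P=(a,b)\in Z_0$. For $s\in\R$, let $\ell_{P,s}$ be the line of slope $s$ through $P$. For this line,
\[
\ell(t)+\theta\ell(t)^2=(b+\theta b^2)+(1+2\theta b)\,s\,(t-a)+\theta s^2(t-a)^2.
\]
Hence, for $y\in\R^3$, the point $\psi(P)+y$ lies on $\Pi_{\ell_{P,s}}$ if and only if $s$ is a root of
\[
F_y(s)=\theta(y_2-2ay_1)\,s^2+(1+2\theta b)\,y_1\,s-y_3.
\]
The map $y\mapsto F_y$ is a linear isomorphism from $\R^3$ to the polynomials of degree at most $2$. For $\sigma\in\R$, let $y(\sigma)$ be the vector with $F_{y(\sigma)}(s)=(s-\sigma)^2$. For a finite non-empty set $S\subset\R$, put $K_{P,S}=\conv\{y(\sigma)\mid\sigma\in S\}$. A convex combination of the polynomials $(s-\sigma)^2$, $\sigma\in S$, can vanish only at a point of $S$. So for every $\rho>0$,
\begin{equation}\label{Eq:Touch}
\Pi_{\ell_{P,s}}\text{ crosses }\psi(P)+\rho K_{P,S}\quad\Longleftrightarrow\quad s\in S.
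\end{equation}

\head{From $\R^3$ to $\R^d$.} Identify $\R^3$ with $\R^3\times\{0\}\subseteq\R^d$. Put $z_P=(\psi(P),u_P)$, where the vectors $u_P\in\R^{d-3}$ are generic. Adding a generic column to a matrix raises its rank by one, unless the rows are already independent. So for every non-empty $X\subseteq Z_0$,
\[
\dim\aff\{z_P\mid P\in X\}=\min\bigl\{|X|-1,\ \dim\aff\psi(X)+d-3\bigr\}.
\]
Since no three points of $\psi(Z_0)$ are collinear, any $d$ of the points $z_P$ are affinely independent. Moreover, suppose that a hyperplane contains $z_P$ for all $P\in X$, where $|X|\geq d+2\geq5$. Then these points span it, and $\psi(X)$ is coplanar. By Lemma \ref{Lemma:Five}, the hyperplane is $\Pi_\ell\times\R^{d-3}$ for a line $\ell\supseteq X$.

\begin{proof}[Proof of Theorem \ref{Thm:Lower}]
For $P\in Z_0$, let $\Sigma_P$ be the set of slopes of the $n$ lines of $\LL$ through $P$. Apply Lemma \ref{Lemma:Scales} to the points $z_P$ and to the families $\{K_{P,S}\mid S\subseteq\Sigma_P,\ |S|\geq n/2\}$, and denote the resulting scales by $\rho_P$. Put
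\[
\F=\{z_P+\rho_PK_{P,S}\mid P\in Z_0,\ S\subseteq\Sigma_P,\ |S|\geq n/2\}.
\]
By (\ref{Eq:Touch}), each member of $\F$ is crossed by at least $n/2$ of the hyperplanes $\Pi_\ell\times\R^{d-3}$, $\ell\in\LL$.

Let $Q$ be a transversal to $\F$. For each $g\in Q$ such that $\hat g$ contains at least $d+2$ points $z_P$, let $\ell(g)$ be the line through all the corresponding points $P$. Then $\hat g=\Pi_{\ell(g)}\times\R^{d-3}$. Say that such a $g$ {\it blocks} a pair $(P,\sigma)$, where $\sigma\in\Sigma_P$, if $\ell(g)=\ell_{P,\sigma}$. A line of $\LL$ contains at most $n$ points of $Z_0$, so each $g$ blocks at most $n$ pairs.

Consider a point $P$ such that $z_P\notin E(g)$ for all $g\in Q$, and let $S$ be the set of slopes $\sigma\in\Sigma_P$ for which $(P,\sigma)$ is not blocked. Suppose that $|S|\geq n/2$. Then some $g\in Q$ crosses $z_P+\rho_PK_{P,S}$. By Lemma \ref{Lemma:Scales}, the line $\ell(g)$ is defined and passes through $P$, and $\Pi_{\ell(g)}$ crosses $\psi(P)+K_{P,S}$. By (\ref{Eq:Touch}), the slope of $\ell(g)$ belongs to $S$, which contradicts the choice of $S$. So more than $n/2$ pairs are blocked at $P$. Counting blocked pairs gives
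\[
\bigl(n^3-(d+1)|Q|\bigr)\frac n2\leq n|Q|,
\]
that is, $|Q|\geq n^3/(d+3)$.

The uniform distribution on our hyperplanes hits each member of $\F$ with probability at least $1/(4n^2)$, which gives the bound on weak nets. Finally, let $p\geq4q$ (otherwise the last claim is trivial), and take $n=\lfloor\sqrt{p/(4q)}\rfloor$. Repeat members of $\F$ if necessary, so that there are at least $p$ of them. By averaging, among any $p$ members at least $p/(4n^2)\geq q$ are crossed by one hyperplane. Hence $C_d(p,q)\geq n^3/(d+3)=\Omega((p/q)^{3/2})$.
\end{proof}

\section{Concluding Remarks}\label{Sec:Conclude}

Theorem \ref{Thm:Main} sharpens the results that use the Alon--Kalai constant as a black box. For instance, Portal and Rubin \cite[Theorem 1.3]{PR26} split a family of point sets with $C_d(p,q)$ hyperplanes, and this number is now $O(p^d\log^{d+1}p)$.

The theorem also extends to curved transversals. A polynomial vanishes somewhere on a connected set if and only if the corresponding hyperplane crosses the convex hull of the Veronese image of that set. So let $D=\binom{d+m}{m}-1$, and suppose that any $p$ members of a family of connected sets in $\R^d$ include $D+1$ that meet the zero set of one non-zero polynomial of degree at most $m$. Then $O_D(p^D\log^{D+1}p)$ such zero sets meet all the members.

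We do not determine the exponent of $C_d(p,q)$ for $q\geq d+2$. It is at most $d$ and at least $\frac{q-1}{q-d}$, and it is at least $3/2$ when $d\geq3$. The correct power of $\log p$ in Theorem \ref{Thm:Main} is also unknown.

Nor does our argument answer Keller's question for piercing by points. Shielding works because the hyperplanes that pass strictly above a given set form a convex region of the dual space. The complement of a convex set has no comparable property, since the set may pass between finitely many points that it avoids.

\end{document}
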